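\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cadlag}{c\`adl\`ag}
\newcommand{\Pos}{\textnormal{(\textsc{Pos})}}
\newcommand{\Dec}{\textnormal{(\textsc{Dec})}}
\newcommand{\Conv}{\textnormal{(\textsc{Conv})}}
\newcommand{\Lsc}{\textnormal{(\textsc{Lsc})}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A Short Proof of the Dual Representation of\\ Minimal Supersolutions of Convex BSDEs}
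\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Drapeau, Kupper, Rosazza Gianin and Tangpi expressed the minimal supersolution of a convex BSDE as a supremum of penalized discounted expectations.
We prove their theorem by one dynamic programming argument over the bounded affine minorants of the generator.
No result on BSDEs, no compactness argument and no infinite dimensional duality is used.
The proof covers all integrable terminal conditions and all times, needs no monotonicity of the generator, and also gives the existence of the minimal supersolution.

\medskip\noindent
\textsc{Keywords:} Supersolutions of BSDEs; Convex Duality; Affine Minorants; Dynamic Programming.
\end{abstract}

\section{Introduction}

The nonlinear Backward Stochastic Differential Equations (BSDEs) of Pardoux and Peng \cite{PP} are closely tied to stochastic control.
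When the generator is convex, the solution is a supremum of penalized expectations over discount rates and changes of measure, see El Karoui, Peng and Quenez \cite{EPQ} for Lipschitz generators and El Karoui and Ravanelli \cite{ER} for quadratic ones.
Without growth conditions there may be no solution, and the minimal supersolution of Drapeau, Heyne and Kupper \cite{DHK} takes its place.
Drapeau, Kupper, Rosazza Gianin and Tangpi \cite{DKRT} showed that it obeys the same formula, and that measures with bounded densities suffice.
This note gives a short proof of their theorem.

The proof in \cite{DKRT} has four stages.
Lipschitz generators are treated first, by means of $BMO$ estimates.
General generators with bounded terminal conditions follow from the monotone stability of minimal supersolutions, which rests on a compactness theorem for martingales.
Terminal conditions in $\mathcal{H}^1$ are reached through the lower semicontinuity theorem of \cite{DHK} and the Fenchel--Moreau theorem.
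Finally, the resulting conjugate is compared with the integral penalty by a second compactness argument.
None of these stages is needed here.
Our argument uses the product rule, textbook facts on supermartingales and tangent planes of convex functions on $\R^{1+d}$.
It also proves more: the terminal condition is only integrable, the generator need not be decreasing, the formula is dynamic, and the existence of the minimal supersolution is a conclusion rather than an input.

The underlying scheme is classical.
One shows that the value of the dual problem is a supermartingale and reads a supersolution off its Doob--Meyer decomposition.
It was used for superhedging by El Karoui and Quenez \cite{EQ} and F\"ollmer and Kramkov \cite{FK}, and for constrained BSDEs with Lipschitz generators by Cvitani\'c, Karatzas and Soner \cite{CKS} and, with a nonlinear decomposition, by Bouchard, Possama\"i and Tan \cite{BPT}.
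Closest to us are Delbaen, Hu and Bao \cite[Section 2]{DHB}, who treat a deterministic generator $g(z)$ with $g(0)=0$ and bounded terminal conditions, and the converse theorem in \cite[Section 4]{DKRT}, which adds discounting to their argument.
The latter is stated for a deterministic penalty vanishing at the origin, and obtains minimality from weak compactness in $\mathcal{H}^1$.
The representation theorem, in contrast, allows a random, extended-valued generator without any normalization or integrability.

Our contribution is to run this scheme in that generality while shortening it.
First, the controls are the bounded affine minorants of the generator.
They can be pasted freely and make every term integrable, and the conjugate of the generator does not enter the construction.
Second, the generator is recovered from explicit controls, the tangent planes of its Moreau envelopes.
This adapts the choice $q=g'(Z)$ of \cite{DHB} and requires no measurable selection.
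Third, minimality comes from Fatou's lemma for a single local martingale.
We also skip the proof that the dual value is right-continuous and work with its right limit, as is done for the primal value in \cite[Proposition 3.4]{DHK}.

Section \ref{sec:setting} fixes the notation, and Section \ref{sec:rep} contains the theorem and its proof.
The classical results we use are stated in Appendix \ref{app} and quoted as (A1)--(A6).

\section{Supersolutions and Dual Variables}\label{sec:setting}

We work in the setting of \cite{DKRT}.
Let $W$ be a $d$-dimensional Brownian motion on $(\Omega,\F,P)$ with augmented filtration $(\F_t)_{t\in[0,T]}$, where $\F=\F_T$.
Relations between random variables hold $P$-almost surely, and relations between integrands hold $P\otimes dt$-almost everywhere.
We write $\cL$ for the predictable $\R^d$-valued processes $Z$ with $\int_0^T|Z_u|^2du<\infty$, and $qz$ for the scalar product in $\R^d$.

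A generator is a map $g:\Omega\times[0,T]\times\R\times\R^d\to(-\infty,+\infty]$, measurable for the product of the predictable and the Borel $\sigma$-fields.
The following conditions refer to the function $(y,z)\mapsto g_t(\omega,y,z)$:
\begin{itemize}\setlength{\itemindent}{2em}\setlength{\itemsep}{0pt}
\item[\Pos] it is nonnegative;
\item[\Conv] it is convex;
\item[\Lsc] it is lower semicontinuous;
\item[\Dec] it is nonincreasing in $y$.
\end{itemize}

For $X\in L^1$, the set $\cA(X)$ of admissible supersolutions consists of the pairs $(Y,Z)$ such that $Y$ is adapted and \cadlag, $Z\in\cL$, $\int Z\,dW$ is a supermartingale, $Y_T\ge X$ and
\begin{equation}\label{eq:super}
Y_s-\int_s^t g_u(Y_u,Z_u)\,du+\int_s^t Z_u\,dW_u\ge Y_t,\qquad 0\le s\le t\le T.
\end{equation}
If the process $A$ is defined by
\begin{equation}\label{eq:dec}
Y=Y_0+\int Z\,dW-A,
\end{equation}
then \eqref{eq:super} reads $dA\ge g(Y,Z)\,dt$.
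We put
\[
\cE_t(X):=\essinf\{Y_t:(Y,Z)\in\cA(X)\},\qquad \essinf\emptyset:=+\infty,
\]
and call $(Y,Z)\in\cA(X)$ minimal if $Y_t=\cE_t(X)$ for every $t$.

The dual variables are discount rates and Girsanov kernels.
Let $\cD$ be the set of real predictable processes $\beta$ with $\int_0^T\beta^-_udu\in L^\infty$ and $\int_0^T\beta^+_udu<\infty$.
Let $\cD_+:=\{\beta\in\cD:\beta\ge0\}$ and $D^\beta_{s,t}:=\exp(-\int_s^t\beta_udu)$.
Let $\cQ$ be the set of $q\in\cL$ for which $M^q:=\exp(\int q\,dW-\frac12\int|q|^2du)$ is the density process of a probability measure $Q^q$ with $M^q_T\in L^\infty$.
The conjugate of $g$ and the penalty of $(\beta,q)\in\cD\times\cQ$ are
\begin{align*}
g^*_t(\beta,q)&:=\sup_{(y,z)\in\R\times\R^d}\{-\beta y+qz-g_t(y,z)\},\\
\alpha_t(\beta,q)&:=E_{Q^q}\Big[\int_t^TD^\beta_{t,u}\,g^*_u(\beta_u,q_u)\,du\,\Big|\,\F_t\Big].
\end{align*}
The integrand is measurable by (A6).
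As usual for integral functionals, its positive and negative parts are integrated separately, and $\alpha_t=+\infty$ wherever the positive part contributes $+\infty$.

All computations will be done under $P$.
For $(\beta,q)\in\cD\times\cQ$, the process $\Gamma_t:=M^q_tD^\beta_{0,t}$ is continuous, strictly positive and bounded, and $d\Gamma=\Gamma(-\beta\,dt+q\,dW)$.
By Bayes' rule,
\begin{equation}\label{eq:bayes}
R_t(\beta,q):=E_{Q^q}\big[D^\beta_{t,T}X\,\big|\,\F_t\big]-\alpha_t(\beta,q)
=\frac1{\Gamma_t}E\Big[\Gamma_TX-\int_t^T\Gamma_u\,g^*_u(\beta_u,q_u)\,du\,\Big|\,\F_t\Big],
\end{equation}
with the same convention on the right.
If $Y$ has the form \eqref{eq:dec} with $A$ increasing, the product rule gives
\begin{equation}\label{eq:product}
d(\Gamma Y)=dN-\Gamma\big(dA-(-\beta Y+qZ)\,dt\big),
\end{equation}
where $N:=\int\Gamma(Z+Y_-q)\,dW$ is a local martingale.

\section{Dual Representation}\label{sec:rep}

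\begin{theorem}\label{thm:main}
Suppose that $g$ satisfies \Conv, \Lsc{} and \Pos, and let $X\in L^1$.
Then
\begin{equation}\label{eq:main}
\cE_t(X)=\esssup_{(\beta,q)\in\cD\times\cQ}\Big\{E_{Q^q}\big[D^\beta_{t,T}X\,\big|\,\F_t\big]-\alpha_t(\beta,q)\Big\}
\end{equation}
holds for $t=0$, where both sides may be $+\infty$.
If $\cE_0(X)<\infty$, then \eqref{eq:main} holds for every $t\in[0,T]$, and $\cA(X)$ contains a unique minimal supersolution.
If $g$ also satisfies \Dec, the same statements hold with $\cD_+$ in place of $\cD$.
\end{theorem}

The main result of \cite[Section 3.2]{DKRT} is the case where $t=0$, $g$ satisfies \Dec, $\cE_0$ is proper and $X\in\mathcal{H}^1$, that is, $\sup_t|E[X\,|\,\F_t]|\in L^1$.
The representation theorem of \cite[Section 3.1]{DKRT} is the case $X\in L^\infty$.

\subsection{Affine Minorants}

From now on $g$ satisfies \Conv, \Lsc{} and \Pos.
Let $\cB$ be the set of random affine functions
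\[
\ell_t(y,z)=-\beta_ty+q_tz-\gamma_t
\]
with predictable coefficients such that
\begin{itemize}\setlength{\itemsep}{0pt}
\item $\ell_t\le g_t$ on $\R\times\R^d$, $P\otimes dt$-almost everywhere;
\item the processes $\beta$, $q$, $\gamma$ and $\int q\,dW$ are bounded.
\end{itemize}
If $g$ satisfies \Dec, we require in addition that $\beta\ge0$.

For $\ell\in\cB$, the pair $(\beta,q)$ lies in $\cD\times\cQ$, and the associated process $\Gamma=\Gamma^\ell$ is bounded and bounded away from zero.
By \Pos{} we have $0\in\cB$.
Moreover, $\cB$ is stable under pasting: if $\ell,\ell'\in\cB$ and $H\in\F_t$, then the function equal to $\ell'$ on $H\times(t,T]$ and to $\ell$ elsewhere belongs to $\cB$.
The next lemma shows that $\cB$ is large enough to detect supersolutions.
It is the only place where \Conv{} and \Lsc{} are used.

\begin{lemma}\label{lem:tangent}
Let $Y$ and $Z$ be predictable with values in $\R$ and $\R^d$, and let $A$ be an increasing \cadlag{} process.
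If $dA\ge\ell(Y,Z)\,dt$ for every $\ell\in\cB$, then $dA\ge g(Y,Z)\,dt$.
\end{lemma}

\begin{proof}
For $n\ge1$ consider the Moreau envelope
\[
g^n_t(x):=\inf_{v\in\R^{1+d}}\big\{g_t(x+v)+n|v|^2\big\},\qquad x=(y,z),
\]
except at those $(\omega,t)$ where $g_t\equiv+\infty$, at which we set $g^n_t:\equiv n$.
By (A5), $g^n_t$ is finite, convex and differentiable, and $0\le g^n\uparrow g$.
Let $\ell^n_t$ be the tangent plane of $g^n_t$ at $(Y_t,Z_t)$.
Then
\[
\ell^n\le g^n\le g\qquad\text{and}\qquad \ell^n(Y,Z)=g^n(Y,Z)\ge0.
\]
The coefficients $(\beta^n,q^n,\gamma^n)$ of $\ell^n$ are computed from $g^n(Y,Z)$ and limits of difference quotients of $g^n$ at $(Y,Z)$, so they have predictable versions by (A6).
If $g$ satisfies \Dec, then so does $g^n$, whence $\beta^n\ge0$.

For $k,m\ge1$ put
\[
G:=\{|\beta^n|+|q^n|+|\gamma^n|\le k\},\qquad
\sigma:=\inf\Big\{t:\Big|\int_0^t1_G\,q^n\,dW\Big|\ge m\Big\}\wedge T.
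\]
Since $g\ge0$, the function $1_G1_{[0,\sigma]}\ell^n$ belongs to $\cB$.
Hence, almost surely, for all $n,k,m$ and all $s\le t$,
\[
A_t-A_s\ge\int_s^t1_G1_{[0,\sigma]}\,g^n_u(Y_u,Z_u)\,du .
\]
Let $m$, then $k$, then $n$ tend to infinity, and apply monotone convergence.
\end{proof}

\subsection{Proof of the Representation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{First inequality:}
Let $(Y,Z)\in\cA(X)$, $(\beta,q)\in\cD\times\cQ$ and $t\in[0,T]$.
We show that $Y_t\ge R_t(\beta,q)$.
By \Pos{} we have $Y_s\ge X-\int_s^TZ\,dW$, and since $\int Z\,dW$ is a supermartingale, $Y_s\ge E[X\,|\,\F_s]$ for all $s$.
By the definition of $g^*$,
\[
dA\ge g(Y,Z)\,du\ge\big(-\beta Y+qZ-g^*(\beta,q)\big)\,du.
\]
Thus \eqref{eq:product} yields, for $s\in[t,T]$,
\begin{equation}\label{eq:weak}
\Gamma_tY_t+N_s-N_t\ \ge\ \Gamma_sY_s-\int_t^s\Gamma_u\,g^*_u(\beta_u,q_u)\,du\ \ge\ -E[\xi\,|\,\F_s],
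\end{equation}
where $\xi:=c|X|+\int_t^T\Gamma_u\,g_u^*(\beta_u,q_u)^+du$ and the constant $c$ bounds $\Gamma$.
Let $H_k:=\{|Y_t|+E[\xi\,|\,\F_t]\le k\}\in\F_t$.
By \eqref{eq:weak}, the local martingale $1_{H_k}(N_s-N_t)$, $s\in[t,T]$, is bounded below by a martingale, so it is a supermartingale by (A4).
Taking $s=T$ in \eqref{eq:weak} and conditioning on $\F_t$, we obtain from \eqref{eq:bayes} and $Y_T\ge X$ that $Y_t\ge R_t(\beta,q)$ on $H_k$.
Outside $\bigcup_kH_k$ we have $\alpha_t(\beta,q)=+\infty$, and the inequality is trivial.
Therefore
\begin{equation}\label{eq:first}
R_t(\beta,q)\le\cE_t(X),
\end{equation}
which is also true if $\cA(X)$ is empty.

\medskip\noindent
\emph{Second inequality:}
For $\ell\in\cB$ define
\[
J_t(\ell):=\frac1{\Gamma^\ell_t}E\Big[\Gamma^\ell_TX-\int_t^T\Gamma^\ell_u\gamma_u\,du\,\Big|\,\F_t\Big]\in L^1,
\qquad V_t:=\esssup_{\ell\in\cB}J_t(\ell).
\]
Note that $V_t\ge J_t(0)=E[X\,|\,\F_t]$ and $V_T=X$.
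The condition $\ell\le g$ means $g^*(\beta,q)\le\gamma$, so that $J_t(\ell)\le R_t(\beta,q)$.
Together with \eqref{eq:first}, this gives
\begin{equation}\label{eq:chain}
V_t\le\esssup_{(\beta,q)\in\cD\times\cQ}R_t(\beta,q)\le\cE_t(X).
\end{equation}
Under \Dec, the same chain holds with $\cD_+$, by the definition of $\cB$.
If $V_0=+\infty$, all three terms are infinite at $t=0$ and the theorem is proved.
So assume that $V_0<\infty$.
It suffices to find $(Y,Z)\in\cA(X)$ with $Y_t\le V_t$ for all $t$.
Indeed, then $\cE_t(X)\le Y_t\le V_t$, so equality holds throughout \eqref{eq:chain} and $(Y,Z)$ is minimal.
Any other minimal supersolution has the same $Y$, and hence the same $Z$ by the uniqueness in (A3).

\medskip\noindent
\emph{Supermartingale property:}
Fix $s\le t$.
The family $\{J_t(\ell):\ell\in\cB\}$ is directed upwards, because pasting $\ell'$ into $\ell$ on $\{J_t(\ell')>J_t(\ell)\}\times(t,T]$ produces the value $J_t(\ell)\vee J_t(\ell')$.
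By (A1) there are $\ell^n\in\cB$ with $J_t(\ell^n)\uparrow V_t$.
For any $\ell\in\cB$, the tower property gives
\[
\Gamma^\ell_sV_s\ \ge\ \Gamma^\ell_sJ_s\big(1_{[0,t]}\ell+1_{(t,T]}\ell^n\big)
=E\Big[\Gamma^\ell_tJ_t(\ell^n)-\int_s^t\Gamma^\ell_u\gamma_u\,du\,\Big|\,\F_s\Big].
\]
By monotone convergence we may replace $J_t(\ell^n)$ by $V_t$ in the last term.
The choice $\ell=0$, $s=0$ shows that $E[V_t]\le V_0$, so $V_t$ is integrable.
Consequently $\Gamma^\ell V-\int\Gamma^\ell\gamma\,du$ is a supermartingale for every $\ell\in\cB$.
In particular, $V$ is a supermartingale.

Let $Y_t:=V_{t+}$ be its right limit as in (A2).
Then $Y$ is a \cadlag{} supermartingale with $Y_T=X$ and $Y_t\le V_t$.
Since $\Gamma^\ell$ is continuous, the right limit of $\Gamma^\ell V-\int\Gamma^\ell\gamma\,du$ is
\[
S^\ell:=\Gamma^\ell Y-\int\Gamma^\ell\gamma\,du,
\]
which is therefore a \cadlag{} supermartingale as well.

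\medskip\noindent
\emph{Supersolution property:}
By (A3), $Y=Y_0+\int Z\,dW-A$ with $Z\in\cL$ and $A$ predictable and increasing.
In particular, $Y$ is predictable.
As $\int_0^tZ\,dW\ge Y_t-Y_0\ge E[X\,|\,\F_t]-Y_0$, the integral $\int Z\,dW$ is a supermartingale by (A4).
For $\ell\in\cB$, Equation \eqref{eq:product} becomes
\[
dS^\ell=dN-\Gamma^\ell\big(dA-\ell(Y,Z)\,dt\big).
\]
By (A3), the finite variation part of the supermartingale $S^\ell$ is decreasing.
Since $\Gamma^\ell>0$, this means $dA\ge\ell(Y,Z)\,dt$.
Lemma \ref{lem:tangent} now gives $dA\ge g(Y,Z)\,dt$, that is, $(Y,Z)\in\cA(X)$.
\end{proof}

We close with two comments on the steps that have been bypassed.

\begin{remark}
The proof shows that $\cE_0(X)=\sup_{\ell\in\cB}J_0(\ell)$, and each $J_0(\ell)$ is a continuous affine function of $X\in L^1$.
The lower semicontinuity of $\cE_0$ on $L^1$, from which \cite[Section 3.2]{DKRT} starts, is thus a consequence of our argument.
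\end{remark}

\begin{remark}
We never compute the conjugate $\cE_0^*(M)=\sup_X\{E[MX]-\cE_0(X)\}$.
In \cite[Section 3.2]{DKRT} it is identified with the infimum of $\alpha_0(\beta,q)$ over the pairs with $D^\beta_{0,T}=E[M]$ and $M^q_T=M/E[M]$.
That step would need a repair, because the terminal discount factor cannot always be taken deterministic.
For instance, let $d=1$, $b_t:=1_{\{W_t>0\}}$ and $g_t(y,z):=b_ty^-$.
Then $g^*(\beta,q)$ is zero if $q=0$ and $0\le\beta\le b$, and infinite otherwise.
For $M:=D^b_{0,T}$, Inequality \eqref{eq:first} gives $\cE^*_0(M)\le\alpha_0(b,0)=0$.
But $M$ is not constant, so $M^q_T=M/E[M]$ forces $q\neq0$, and the infimum is $+\infty$.
By Theorem \ref{thm:main}, the representation itself is unaffected.
For the role that the allocation of the discount plays in the minimal penalty, see Ferrari, Laeven, Rosazza Gianin and Zullino \cite{FLRZ}.
\end{remark}

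\appendix
\section{Classical Results Used in the Proof}\label{app}

\begin{itemize}
\item[(A1)] \emph{Essential supremum.}
An upward directed family of random variables contains a sequence increasing to its essential supremum \cite[Section A.5]{FS}.

\item[(A2)] \emph{Right limits.}
Let $S$ be a supermartingale on $[0,T]$.
Outside a null set, the limits $S_{t+}:=\lim_{r\downarrow t,\,r\in\mathbb{Q}}S_r$ exist for all $t<T$.
With $S_{T+}:=S_T$ they form a \cadlag{} supermartingale, and $S_{t+}\le S_t$ almost surely for each $t$ \cite[Proposition 1.3.14]{KS}.
Here the usual conditions on the filtration are used.

\item[(A3)] \emph{Doob--Meyer decomposition in a Brownian filtration.}
Every \cadlag{} supermartingale $S$ can be written as $S_0+\int Z\,dW-A$ with $Z\in\cL$ and $A$ predictable, increasing, \cadlag{} and null at zero \cite[Sections III.3 and IV.3]{Pr}.
The pair $(Z,A)$ is unique even among those with $A$ adapted and of finite variation, since a continuous local martingale of finite variation is constant.

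\item[(A4)] \emph{Fatou's lemma.}
A local martingale which starts at zero and is bounded below by a martingale is a supermartingale.

\item[(A5)] \emph{Moreau envelopes.}
Let $f:\R^m\to[0,+\infty]$ be convex, lower semicontinuous and not identically $+\infty$.
The functions $x\mapsto\inf_v\{f(x+v)+n|v|^2\}$ are finite, convex and differentiable, and they increase pointwise to $f$ as $n\to\infty$ \cite[Theorems 1.25 and 2.26]{RW}.

\item[(A6)] \emph{Measurability of infima.}
Let $h:\Omega\times[0,T]\times\R^m\to[-\infty,+\infty]$ be measurable for the product of the predictable and the Borel $\sigma$-fields.
Then $\inf_vh(\cdot,v)$ agrees $P\otimes dt$-almost everywhere with a predictable process.
Indeed, $\{\inf_vh(\cdot,v)<r\}$ is the projection of $\{h<r\}$, and so belongs to the completed predictable $\sigma$-field \cite[Theorem III.23]{CV}.
\end{itemize}

\begin{thebibliography}{99}

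\bibitem{BPT} B. Bouchard, D. Possama\"i and X. Tan.
A general Doob--Meyer--Mertens decomposition for $g$-supermartingale systems.
\emph{Electron. J. Probab.}, 21, 2016. arXiv:1505.00597.

\bibitem{CV} C. Castaing and M. Valadier.
\emph{Convex Analysis and Measurable Multifunctions}.
Lecture Notes in Mathematics 580. Springer, 1977.

\bibitem{CKS} J. Cvitani\'c, I. Karatzas and H. M. Soner.
Backward stochastic differential equations with constraints on the gains-process.
\emph{Ann. Probab.}, 26(4):1522--1551, 1998.

\bibitem{DHB} F. Delbaen, Y. Hu and X. Bao.
Backward SDEs with superquadratic growth.
\emph{Probab. Theory Related Fields}, 150:145--192, 2011. arXiv:0902.3316.

\bibitem{DHK} S. Drapeau, G. Heyne and M. Kupper.
Minimal supersolutions of convex BSDEs.
\emph{Ann. Probab.}, 41(6):3973--4001, 2013.

\bibitem{DKRT} S. Drapeau, M. Kupper, E. Rosazza Gianin and L. Tangpi.
Dual representation of minimal supersolutions of convex BSDEs.
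\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.}, 52(2):868--887, 2016.
References in the text are to the version arXiv:1308.1275.

\bibitem{EPQ} N. El Karoui, S. Peng and M.-C. Quenez.
Backward stochastic differential equations in finance.
\emph{Math. Finance}, 7(1):1--71, 1997.

\bibitem{EQ} N. El Karoui and M.-C. Quenez.
Dynamic programming and pricing of contingent claims in an incomplete market.
\emph{SIAM J. Control Optim.}, 33(1):29--66, 1995.

\bibitem{ER} N. El Karoui and C. Ravanelli.
Cash subadditive risk measures and interest rate ambiguity.
\emph{Math. Finance}, 19(4):561--590, 2009.

\bibitem{FLRZ} M. Ferrari, R. J. A. Laeven, E. Rosazza Gianin and M. Zullino.
Time-consistency of cash-subadditive risk measures: The infimal cocycle property.
Preprint, arXiv:2611.34192, 2026.

\bibitem{FK} H. F\"ollmer and D. Kramkov.
Optional decompositions under constraints.
\emph{Probab. Theory Related Fields}, 109:1--25, 1997.

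\bibitem{FS} H. F\"ollmer and A. Schied.
\emph{Stochastic Finance: An Introduction in Discrete Time}.
De Gruyter, 4th edition, 2016.

\bibitem{KS} I. Karatzas and S. E. Shreve.
\emph{Brownian Motion and Stochastic Calculus}.
Springer, 2nd edition, 1991.

\bibitem{PP} E. Pardoux and S. Peng.
Adapted solution of a backward stochastic differential equation.
\emph{Systems Control Lett.}, 14(1):55--61, 1990.

\bibitem{Pr} P. E. Protter.
\emph{Stochastic Integration and Differential Equations}.
Springer, 2nd edition, 2004.

\bibitem{RW} R. T. Rockafellar and R. J.-B. Wets.
\emph{Variational Analysis}.
Springer, 1998.

\end{thebibliography}
\end{document}
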